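\documentclass[12pt,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\UV}{\mathrm{UV}}

\begin{document}

\title{The particle spectra of parity-violating theories:\\ A signature count and a classification of healthy spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barker, Karananas and Tu showed how to exclude massive ghosts from parity-violating theories without manipulating radicals, provided that the wave operator reduces to a kinetic matrix and a mass matrix. We remove this restriction and include tachyons. The massive spectrum of any local tensor theory is healthy precisely when, for each spin, the number of negative eigenvalues of the wave operator falls between the infrared and the ultraviolet by the number of massive poles. We then solve the inverse problem. For any field content with a non-degenerate mass term, a list of spins and masses is the spectrum of a healthy local Lagrangian if and only if it obeys a signature bound and finitely many sum rules. This determines the healthy free spectra of parity-violating metric-affine gravity at arbitrary derivative order, whenever the mass term of the connection is non-degenerate. There are 276 spin contents, with up to eleven particles of arbitrary masses besides the graviton. For Poincar\'e gravity there are 26, with up to five massive particles. Exactly 13 of these survive in the quadratic theory, critical kinetic terms included.
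\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\paragraph*{Motivation}
An independent connection brings many new fields into gravity, and most choices of couplings turn some of them into ghosts or tachyons. The usual diagnostic is the propagator, resolved by spin-projection operators~\cite{vN,SvN,LHL}. Parity-odd terms mix states of equal spin~\cite{KN,Karananas,BC}, so that the masses become irrational functions of the couplings and the residues become hard to handle.

Barker, Karananas and Tu~\cite{BKT} avoid these residues by eliminating the massless block and demanding that the remaining kinetic matrix be definite. Their method needs the reduced operator to be linear in $k^2$, and tachyons require a separate analysis. More recent tools construct the full propagator~\cite{Kummitus} or locate its poles numerically~\cite{Polology}.

All of these methods start from a given family of Lagrangians. They leave open the question of which spectra a set of fields can carry at all. For metric-affine gravity (MAG), particular healthy models are known in the parity-preserving case~\cite{PS,BMP}, and massive spin three has been studied in~\cite{Marzo,PS3}. The parity-violating case was left as an open problem in~\cite{BKT}.

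\paragraph*{In this paper}
We obtain three results.
\begin{description}
\item[General criterion] One equality of integers per spin is necessary and sufficient for the absence of massive ghosts and tachyons (Theorem~\ref{T1}). It allows any derivative order, any gauge symmetry and coincident masses. The underlying matrix theory is that of the sign characteristic~\cite{GLR,MNTX}, and the use of inertia to count real eigenvalues is known~\cite{NN}. Our contribution here is to turn it into a unitarity test.
\item[Inverse problem] For any tensor fields with a non-degenerate mass term, we determine exactly which spins and masses a healthy local Lagrangian can propagate (Theorem~\ref{T2}). The proof constructs the Lagrangian.
\item[Gravitational spectra] Under the same condition on the mass term, we list all healthy spectra of parity-violating MAG and Poincar\'e gauge theory (PGT) at arbitrary derivative order (Theorem~\ref{T3}). We also list the spin contents of quadratic PGT (Theorem~\ref{T4}), including the critical cases which lie outside the generic analyses of~\cite{Karananas,BC,BKT}.
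\end{description}

\paragraph*{Organization of the paper}
Section~\ref{Theory} states the criterion and the solution of the inverse problem. Section~\ref{Examples} applies them, first to toy models and then to gravity. Conclusions follow in Section~\ref{Conclusions}. The proofs are in Appendices~\ref{AppCount}--\ref{AppPGT}, and Appendix~\ref{AppCal} compares with known results.

\paragraph*{Conventions}
Spacetime is four-dimensional with signature $(+,-,-,-)$, and $z\equiv k^2$. The number of negative eigenvalues of a Hermitian matrix $A$ is $\nu(A)$. The number of massive particles of spin $J$ is $n_J$, each particle having $2J+1$ polarizations. Counts of spin contents include the empty one. Every statement concerns the free theory on Minkowski spacetime.

\section{Theoretical development}\label{Theory}

\paragraph*{The free action}
Let $\zeta$ be a multiplet of real tensor fields in a representation $V$ of the connected Lorentz group. After complexification, $V$ is a sum of irreducible representations $(a,b)$ with $a+b$ an integer. Each of these contains the spins $|a-b|\le J\le a+b$ once. The action is
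\begin{equation}
S=\int\frac{\mathrm d^4k}{(2\pi)^4}\,\zeta^\dagger\,\mathcal O(k)\,\zeta ,\qquad
\mathcal O(k)^\dagger=\mathcal O(k),\qquad \mathcal O(k)^*=\mathcal O(-k).
\end{equation}
We call $\mathcal O$ \emph{local} when it is a Lorentz-covariant polynomial in $k^\mu$. Its degree is arbitrary, and it may contain $\epsilon_{\mu\nu\rho\sigma}$.

\subsection{Spin blocks}

\paragraph*{Wave operator}
In the rest frame $k=(\kappa,\mathbf 0)$, rotational invariance gives
\begin{equation}
\mathcal O=\bigoplus_J H_J(\kappa)\otimes\mathsf 1_{2J+1}.
\end{equation}
Up to a constant change of basis, $H_J$ is the chequer-Hermitian coefficient matrix of~\cite{BKT} with its negative-parity rows multiplied by $-1$.

Covariance extends to the complex Lorentz group. Its element $-1$ acts on $(a,b)$ as $\theta\equiv(-1)^{2a}$, so $\mathcal O(-k)=\theta\,\mathcal O(k)\,\theta$. In a real basis, entries linking equal values of $\theta$ are therefore real and even in $\kappa$, and the others are imaginary and odd. We multiply the basis vectors with $\theta=-1$ by $i$, after which
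\begin{equation}\label{admissible}
H_J(\kappa)\ \text{is real symmetric},\qquad H_J(-\kappa)=\theta H_J(\kappa)\theta .
\end{equation}
Conversely, a covariant polynomial whose blocks obey~\eqref{admissible} satisfies the Hermiticity and reality conditions inside the forward cone, and hence everywhere.

\paragraph*{Saturated propagator}
Let $r_J$ be the rank of $H_J$ at generic $\kappa$. The kernel of $H_J$ over $\mathbb R[\kappa]$ describes the gauge symmetries. It is a direct summand, because $\mathbb R[\kappa]$ is a principal ideal domain and the quotient is torsion-free. There is thus a polynomial matrix $Q$, with constant non-zero determinant, such that
\begin{equation}
Q^{\mathrm T}H_JQ=\hat H_J\oplus 0,\qquad \det\hat H_J\not\equiv0 .
\end{equation}
The sources which obey the gauge constraints are those with $Q^{\mathrm T}j=(\hat\jmath,0)$. Their saturated propagator is $\hat\jmath^\dagger\hat H_J^{-1}\hat\jmath$.

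We call the sector \emph{healthy} if every pole of $\hat H_J^{-1}$ at $\kappa\ne0$ is real and simple, and the residue at each pole $\kappa=m>0$ is positive semidefinite. The rank of that residue is the number of particles of mass $m$. This is the usual no-ghost and no-tachyon requirement for massive states. It does not depend on the choice of $Q$.

\subsection{Massive spectrum}

\paragraph*{Three integers}
The matrix $Q$ is never needed in practice. Up to a constant, $\det\hat H_J$ is the greatest common divisor of the $r_J\times r_J$ minors of $H_J$. By~\eqref{admissible} it has the form $\kappa^{e}\delta_J(z)$ with $\delta_J(0)\neq0$. We define
\begin{equation}
N_J\equiv\deg\delta_J,\qquad
\nu_J^{\IR}\equiv\lim_{\kappa\to0^+}\nu\big(H_J(\kappa)\big),\qquad
\nu_J^{\UV}\equiv\lim_{\kappa\to+\infty}\nu\big(H_J(\kappa)\big).
\end{equation}

The last two integers follow from Descartes' rule of signs, which is exact for polynomials with only real roots. Let $e_i(z)$ be the sum of the $i\times i$ principal minors of $H_J$, and omit those $e_i$ which vanish identically. In the sequence $1,e_1,\dots,e_{r_J}$, replace each polynomial by its lowest non-zero coefficient. The number of sign changes is $\nu_J^{\IR}$. The highest coefficients give $\nu_J^{\UV}$ in the same way. No root, inverse matrix or residue is computed.

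\paragraph*{No-ghost and no-tachyon condition}
The following is proved in Appendix~\ref{AppCount}.

\begin{theorem}\label{T1}
Every local wave operator obeys $\nu_J^{\IR}-\nu_J^{\UV}\le N_J$. The spin-$J$ sector is healthy if and only if
\begin{equation}\label{criterion}
\nu_J^{\IR}-\nu_J^{\UV}=N_J ,
\end{equation}
and in that case $n_J=N_J$.
\end{theorem}

If a block is $zK+M$ with $K$ and $M$ invertible, then $N_J$ is its size and~\eqref{criterion} becomes
\begin{equation}\label{pencil}
M<0<K .
\end{equation}
The second inequality is the kinetic condition of~\cite{BKT} in a Hermitian basis. The first excludes tachyons for matrices of any size, with no discriminant to examine.

The criterion also covers coincident masses, where tests on the trace of the residue are known to fail~\cite{Kummitus}. For example, $\diag(z-m^2,\,2m^2-2z)$ has a residue of positive trace. Its ghost is detected by $\nu^{\IR}-\nu^{\UV}=0$ and $N=2$.

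\subsection{Realizable spectra}\label{Inverse}

\paragraph*{The mass term}
Suppose now that the invariant form $M\equiv\mathcal O(0)$ is non-degenerate. Since $\det\mathcal O(k)$ depends only on $k^2$, there are then no gauge symmetries and no massless poles. Moreover $\nu_J^{\IR}=\nu(M_J)$, where $M_J\equiv H_J(0)$. This number is found from two rules.
\begin{enumerate}
\item The copies of $(a,a)$ can be chosen orthogonal under $M$. On each copy, the sign of $M$ alternates with $J$. Each copy thus supplies one negative direction either to all of its even spins or to all of its odd spins.
\item On the copies of $(a,b)\oplus(b,a)$ with $a\ne b$, the form $M$ is the real part of a complex bilinear form. The duality rotation reverses its sign and commutes with spatial rotations. Each copy thus supplies one negative direction to every spin it contains, whatever the parity-odd mass terms may be.
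\end{enumerate}

\paragraph*{Sum rules}
Locality also ties different spins together. For a list of masses $m_{J,1},\dots,m_{J,n_J}>0$, define
\begin{equation}
\sigma_l(J)\equiv\sum_{i=1}^{n_J}m_{J,i}^{-2l},\qquad l\ge1 .
\end{equation}
Let $\chi_{ab}(J)$ equal one for $|a-b|\le J\le a+b$ and zero otherwise. Let $T_l$ be the real span of the functions
\begin{equation}\label{Tl}
J\mapsto[J(J+1)]^t\,\chi_{ab}(J),\qquad 0\le t\le l,\qquad (a,b)\subset V .
\end{equation}
These spaces grow with $l$. Once $l$ reaches the largest spin $J_{\max}$ in $V$, they contain every function supported on the spins of $V$.

\begin{theorem}\label{T2}
Fix $V$ and a non-degenerate invariant symmetric form $M$ on $V$. A finite list of spins and positive masses is the spectrum of a healthy local wave operator with $\mathcal O(0)=M$ if and only if
\begin{equation}\label{conditions}
n_J\le\nu(M_J)\quad\text{for all }J,\qquad\qquad \sigma_l\in T_l\quad\text{for }1\le l<J_{\max}.
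\end{equation}
\end{theorem}

The first condition follows from Theorem~\ref{T1}, and the second from expanding $\log\det H_J$. The main work is to show that locality imposes nothing further. This is done in Appendix~\ref{AppLocal}.

\section{Examples}\label{Examples}

\subsection{Toy models}

\paragraph*{Massive two-form}
Consider the Lagrangian $\alpha\,\partial_{[\mu}B_{\nu\rho]}\partial^{[\mu}B^{\nu\rho]}+\beta B_{\mu\nu}B^{\mu\nu}+\gamma\,\epsilon^{\mu\nu\rho\sigma}B_{\mu\nu}B_{\rho\sigma}$ with $\alpha\beta\ne0$. In terms of the magnetic and electric parts of $B$, with a suitable relative sign,
\begin{equation}
H_1=2\begin{pmatrix}\beta+\alpha z/3&2\gamma\\2\gamma&-\beta\end{pmatrix}.
\end{equation}
Here $N_1=\nu_1^{\IR}=1$. The theory is healthy exactly when $\nu_1^{\UV}=0$, that is for $\alpha>0>\beta$, in agreement with~\cite{BKT}.

\paragraph*{Two traceless tensors}
Take two copies of $(1,1)$ with mass terms of opposite sign, so that $\nu(M_J)=1$ for $J=0,1,2$. The space $T_1$ consists of the affine functions of $J(J+1)=0,2,6$. Healthy particles of all three spins can therefore coexist if and only if
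\begin{equation}
\frac{3}{m_1^2}=\frac{2}{m_0^2}+\frac{1}{m_2^2}.
\end{equation}
No higher-derivative or parity-odd term can change this relation.

\subsection{Metric-affine gravity}\label{MAG}

\paragraph*{Definitions}
Write the connection as its Levi-Civita part plus a distortion tensor $\psi$. We allow any generally covariant Lagrangian built from the metric, $\epsilon_{\mu\nu\rho\sigma}$, the curvature, $\psi$ and finitely many covariant derivatives. We take it to be smooth near flat space, with no cosmological constant. In a tetrad formulation, local Lorentz invariance removes the antisymmetric part of the tetrad algebraically, and one arrives at the same variables.

Terms linear in the curvature or in $\psi$ are total derivatives, apart from the Einstein--Hilbert term. The quadratic action for $\psi$ and the metric perturbation $h$ is therefore
\begin{equation}\label{gravity}
S=\int\mathrm d^4x\,\Big[\lambda\,h\,\mathcal E\,h+\mathcal R\,\mathcal C\,\mathcal R+2\,\psi\,\mathcal B\,\mathcal R+\psi\,\mathcal O\,\psi\Big].
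\end{equation}
Here $\mathcal R$ is the linearized Riemann tensor, and $\mathcal C$, $\mathcal B$ and $\mathcal O$ are arbitrary local operators. The Einstein operator $\mathcal E$ is normalized to be $z$ on the spin-two part of $h_{ij}$ and $-2z$ on its spin-zero part.

We call the theory \emph{non-degenerate} if $\lambda\ne0$ and $M=\mathcal O(0)$ is non-degenerate. This is the generic case, and it restricts none of the higher-derivative couplings. If projective symmetry is imposed, we first remove the vector which it shifts. The distortion then lies in
\begin{equation}
V=g_v\big(\tfrac12,\tfrac12\big)\oplus g_t\Big[\big(\tfrac32,\tfrac12\big)\oplus\big(\tfrac12,\tfrac32\big)\Big]\oplus g_s\big(\tfrac32,\tfrac32\big),
\end{equation}
with the multiplicities in Table~\ref{Geometries}.

\begin{table}[h]
\caption{\label{Geometries}The distortion in four geometries, and the largest number of healthy massive particles in a non-degenerate theory.}
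\begin{tabular}{l|ccc|c}
\hline\hline
Geometry&$g_v$&$g_t$&$g_s$&Maximum\\
\hline
Metric-compatible (PGT)&2&1&0&5\\
Torsion-free&2&1&1&7\\
Projectively invariant MAG&3&2&1&10\\
General MAG&4&2&1&11\\
\hline\hline
\end{tabular}
\end{table}

\paragraph*{Spectroscopy}
The following is proved in Appendix~\ref{AppGravity}.

\begin{theorem}\label{T3}
In a non-degenerate theory the only massless particle is the graviton, which is healthy exactly when $\lambda>0$. A list of massive particles is the spectrum of a healthy non-degenerate theory if and only if it has no spin above three and there are integers $0\le p\le g_v$ and $0\le q\le g_s$ such that
\begin{equation}\label{bounds}
n_3\le q,\qquad n_2\le g_t+g_s-q,\qquad n_1\le g_t+p+q,\qquad n_0\le1+g_v+g_s-p-q .
\end{equation}
The masses can be prescribed arbitrarily.
\end{theorem}

Adding the bounds gives $1+g_v+2g_t+2g_s$, the last column of Table~\ref{Geometries}. For general MAG, eliminating $p$ and $q$ leaves
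\begin{equation}
n_3\le1,\quad n_1\le7,\quad n_2+n_3\le3,\quad n_0+n_3\le6,\quad n_1+n_2\le9,\quad n_0+n_1\le8 .
\end{equation}
There are $123$ solutions with $n_3=0$ and $n_2\le2$, a further $39$ with $n_2=3$, and $114$ with $n_3=1$. This makes $276$ spin contents. For PGT the conditions are
\begin{equation}\label{PGTall}
n_2\le1,\qquad n_0\le3,\qquad n_1\le3,\qquad n_0+n_1\le4 ,
\end{equation}
with $26$ solutions. In particular, no higher-derivative term allows non-degenerate PGT to carry two healthy massive spin-two particles.

\paragraph*{A five-particle model}
The maximum for PGT is reached with at most four derivatives on the torsion. A Riemannian $R^2$ term supplies one scalar~\cite{Starobinsky}. Each of the two torsion vectors $v$ supplies one more particle. This is a vector if $v$ has a Proca Lagrangian, or a scalar if the Lagrangian is $(\partial\cdot v)^2/m^2-v^2$.

Regard the remaining torsion as a complex $(\frac32,\frac12)$ field $\tau$. Normalize its components of spin $J=1,2$ so that the invariant bilinear form is $\tau_J\cdot\tau_J$. In the basis $(\re\tau_J,\im\tau_J)$ choose
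\begin{equation}\label{explicit}
H_J=\begin{pmatrix}8y+25y^2&1-6y-50y^2\\1-6y-50y^2&-8y+100y^2\end{pmatrix},\qquad y\equiv\frac{z}{12m_J^2}.
\end{equation}
The terms of order $y^0$ and $y$ are traceless matrices. They are therefore real parts of complex combinations of $\tau\cdot\tau$, $\tau\cdot k^2\tau$ and $\tau\cdot W\tau$, where $W$ is the second-order operator of Appendix~\ref{AppLocal}. The terms of order $y^2$ are local by Lemma~\ref{Lhigh}.

One finds $\det H_J=z/m_J^2-1$, and $H_J>0$ at large $z$. Hence $\nu_J^{\IR}=N_J=1$ and $\nu_J^{\UV}=0$, so both sectors are healthy. The coefficient of $z$ in~\eqref{explicit} is indefinite, so a test on the kinetic matrix alone would not recognize this.

\subsection{Quadratic Poincar\'e gravity}

\paragraph*{Reduction to $2\times2$ matrices}
Consider the most general PGT Lagrangian made of terms linear in the curvature, quadratic in the torsion and quadratic in the curvature, of either parity. Assume that it is non-degenerate, with $\lambda>0$.

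Appendix~\ref{AppPGT} shows that each sector $J=0,1,2$ is governed by two real symmetric $2\times2$ matrices. The matrix $K_J$ collects the curvature-squared couplings. The matrix $C_J$ is the propagator of the spatial connection when those couplings are switched off. Either may be singular. Apart from non-degeneracy of $M$, the only restrictions on them are
\begin{equation}\label{identities}
\tr K_1+\tr K_2=0,\qquad 2C_0+3\adj C_1+C_2=0,\qquad \tr C_2>0 ,
\end{equation}
where $\adj$ denotes the adjugate.

\begin{theorem}\label{T4}
A sector of non-degenerate quadratic PGT is healthy in exactly the following cases:
\begin{enumerate}
\item[(a)] $\det(K_JC_J)=\tr(K_JC_J)=0$, and then $n_J=0$;
\item[(b)] $\tr(K_JC_J)<0$, and either $K_J\ge0$ has rank one or $C_J\le0$ has rank one, and then $n_J=1$;
\item[(c)] $C_J<0<K_J$, and then $n_J=2$.
\end{enumerate}
The spin contents of the healthy theories are precisely the $13$ solutions of
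\begin{equation}\label{thirteen}
n_0\le2,\qquad n_2\le1,\qquad n_1+n_2\le2,\qquad n_0+n_1+n_2\le3 .
\end{equation}
Each of them already occurs without parity violation.
\end{theorem}

The limit of three massive particles is familiar from the parity-preserving theory~\cite{SvN,HS}. For generic parity-violating couplings, Blagojevi\'c and Cvetkovi\'c~\cite{BC} showed that the two spin-two modes cannot both be healthy. Theorem~\ref{T4} shows that the limit of three survives parity violation on every branch with a non-degenerate mass term. The other $13$ solutions of~\eqref{PGTall} need operators outside the quadratic action.

\section{Conclusions}\label{Conclusions}

\paragraph*{Results of this paper}
The health of a massive spectrum is decided by Eq.~\eqref{criterion}. This uses one degree and the signs of a few polynomial coefficients in each spin sector. For a non-degenerate mass term, the signature bound and the sum rules in Eq.~\eqref{conditions} are the only obstructions to a healthy local Lagrangian. The sum rules are trivial for the distortion tensor. The possible spectra of non-degenerate parity-violating MAG are therefore fixed entirely by the signature of its mass term.

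\paragraph*{Further work}
Theorem~\ref{T1} does not test massless poles. Theorems~\ref{T2}--\ref{T4} exclude degenerate mass terms, which include the models with additional gauge symmetry studied in~\cite{LHL,BMS}. We have not determined which of the $276$ spin contents occur in quadratic MAG. Finally, the Lagrangians constructed here have tuned couplings. We make no claim about their radiative stability or their non-linear constraint structure, both of which are serious concerns in these theories~\cite{BMS,YN}.

\appendix

\section{The signature count}\label{AppCount}

\paragraph*{Analytic eigenvalues}
We use Rellich's theorem~\cite{Kato}. It states that a Hermitian matrix, analytic in a real parameter near some point, has eigenvalues and orthonormal eigenvectors which can be chosen analytic near that point.

\begin{proof}[Proof of Theorem~\ref{T1}]
For real $\kappa$ the matrices $H_J$ and $\hat H_J\oplus0$ are congruent, so $\nu(H_J)=\nu(\hat H_J)$. This number is constant between consecutive real roots of $\det\hat H_J$. Near a root $m>0$, write
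\begin{equation}
\hat H_J=\sum_i\mu_i\,u_iu_i^\dagger,\qquad \mu_i=c_i(\kappa-m)^{p_i}+\dots,\qquad c_i\ne0 .
\end{equation}
The multiplicity of the root is $\sum_ip_i$. As $\kappa$ increases through $m$, the number of negative eigenvalues falls by
\begin{equation}\label{drop}
\sum_{p_i\ \mathrm{odd}}\operatorname{sgn}c_i\ \le\ \sum_ip_i .
\end{equation}
Equality holds exactly when every vanishing eigenvalue has $p_i=1$ and $c_i>0$. Since $\hat H_J^{-1}=\sum_iu_iu_i^\dagger/\mu_i$, this is also exactly the condition for a simple pole with a positive semidefinite residue. The rank of the residue is then the multiplicity of the root.

The $2N_J$ non-zero roots of $\det\hat H_J$ come in pairs $\pm\kappa$, and each root is a pole of $\hat H_J^{-1}$. The positive roots therefore have total multiplicity at most $N_J$, with equality exactly when all the non-zero roots are real. Summing~\eqref{drop} over the positive roots gives $\nu_J^{\IR}-\nu_J^{\UV}\le N_J$. Equality holds exactly when all the poles at $\kappa\neq0$ are real and each positive one is simple with a positive semidefinite residue. The negative poles are mirror images of the positive ones by~\eqref{admissible}.
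\end{proof}

\paragraph*{Effective theories}
The argument is local in $\kappa$. Suppose that the blocks are merely analytic up to a cutoff, and that their poles on the positive axis below it are healthy. The number of these poles, counted with rank, is still at most $\nu_J^{\IR}$. The upper bounds in~\eqref{conditions} and~\eqref{bounds} thus also hold for analytic form factors.

\section{Construction of local operators}\label{AppLocal}

\paragraph*{What locality requires}
Let $\hat k\equiv(1,\mathbf0)$. Let $W(k)$ be minus the square of the Pauli--Lubanski vector. This is a covariant quadratic polynomial in $k$ which acts on spin $J$ as $z\,J(J+1)$. The first lemma says that locality constrains only finitely many Taylor coefficients of the blocks.

\begin{lemma}\label{Lhigh}
Let $d\ge2J_{\max}$, and let $X_J$ be real symmetric matrices with $\theta X_J\theta=(-1)^dX_J$. Then $\kappa^dX_J$ are the blocks of a local wave operator.
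\end{lemma}

\begin{proof}
The $X_J$ define a rotation-invariant element $X$ of the complexification of $V^*\otimes V^*$. Decompose this space into irreducible Lorentz representations. Only those of type $(\frac l2,\frac l2)$ contain a rotation-invariant vector. That vector is unique up to scale, and it is the value at $\hat k$ of the traceless part of $k^{\otimes l}$. Hence $X=\sum_lX^{(l)}(\hat k)$, where $X^{(l)}$ is a covariant polynomial, homogeneous of degree $l$.

The representation $(\frac l2,\frac l2)$ contains spin $l$, so $l\le2J_{\max}\le d$. The element $\theta$ acts on it as $(-1)^l$, so only even $d-l$ contributes. Thus $\sum_l(k^2)^{(d-l)/2}X^{(l)}(k)$ is a covariant polynomial with the required blocks.
\end{proof}

\begin{lemma}\label{Ltrace}
Let $X(k)$ be a covariant polynomial with values in the endomorphisms of the complexified $V$, homogeneous of degree $2l$. Then $J\mapsto\tr X_J(\hat k)$ is a complex linear combination of the functions~\eqref{Tl}.
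\end{lemma}

\begin{proof}
Only the components which map an irreducible summand $(a,b)$ to itself contribute to the trace. The polynomials of degree $2l$ form $\bigoplus_{t=0}^l(t,t)$. The endomorphisms of $(a,b)$ contain $(t,t)$ once for each integer $0\le t\le2\min(a,b)$, and for no other $t$. The covariant polynomials in question therefore span a space of dimension $1+t_*$, where $t_*\equiv\min\big(l,2\min(a,b)\big)$.

The operators $(k^2)^{l-t}W^t$ with $0\le t\le t_*$ belong to this space. They are independent, because $J(J+1)$ takes $1+2\min(a,b)$ distinct values on $(a,b)$. They therefore form a basis, and their traces are the functions~\eqref{Tl}.
\end{proof}

\paragraph*{Moving factors within a block}
The next lemma is an application of Whitehead's factorization into elementary matrices~\cite{Milnor}.

\begin{lemma}\label{Llift}
Let $\theta$ be diagonal with entries $\pm1$. Let $\tilde U$ be a diagonal matrix of real formal power series in $z$, with $\tilde U(0)=\mathsf 1$ and $\det\tilde U=1$. For every $L$ there is a real polynomial matrix $U(\kappa)$ such that
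\begin{equation}
\det U=1,\qquad U(-\kappa)=\theta U(\kappa)\theta,\qquad U=\tilde U+O(\kappa^L).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\tilde U$ is a product of factors $\diag(u,u^{-1})$ acting on two slots, with $u(0)=1$ and $u$ even in $\kappa$. It suffices to treat one such factor. For $u=1+xy$,
\begin{equation}
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}=
\begin{pmatrix}1&0\\-y/u&1\end{pmatrix}
\begin{pmatrix}1&x\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\y&1\end{pmatrix}
\begin{pmatrix}1&-x/u\\0&1\end{pmatrix}.
\end{equation}
If the two slots have equal $\theta$, take $x=1$ and $y=u-1$. Otherwise take $x=\kappa$ and $y=(u-1)/\kappa$. The off-diagonal entries are then power series of the required parity in $\kappa$. Truncate each of them at order $\kappa^L$. All four factors become polynomial and keep unit determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
\emph{Necessity.} Theorem~\ref{T1} gives $n_J\le\nu_J^{\IR}=\nu(M_J)$. Its proof also gives $\det H_J=\det M_J\prod_i(1-z/m_{J,i}^2)$. As formal power series,
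\begin{equation}
\tr\log\big(M_J^{-1}H_J\big)=-\sum_{l\ge1}\frac{z^l}{l}\,\sigma_l(J).
\end{equation}
Each homogeneous term of $\log\big(M^{-1}\mathcal O(k)\big)$ is a covariant polynomial. Lemma~\ref{Ltrace} and the reality of $\sigma_l$ then give $\sigma_l\in T_l$.

\emph{Sufficiency.} Assume~\eqref{conditions}. The masses occur only at spins contained in $V$, so $\sigma_l\in T_l$ holds for every $l\ge1$.

Let $\mathcal P_{ab}$ project onto the sum of all copies of $(a,b)$ and $(b,a)$. These subspaces are mutually orthogonal under $M$, and $\theta$ is constant on each. We can therefore choose a basis for each spin in which $\theta$ and all the $\mathcal P_{ab}$ are diagonal, and $M_J$ is diagonal with entries $\pm1$.

We first build blocks with the right spectrum. Let $D_J(z)$ be $M_J$ with $n_J$ of its entries $-1$ replaced by $z/m_{J,i}^2-1$. This is possible because $n_J\le\nu(M_J)$. The $D_J$ are healthy and have the prescribed masses, but they need not come from a local operator.

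We next build a formal local operator with the same determinants. The spin-$J$ trace of $\mathcal P_{ab}$ is a fixed positive multiple of $\chi_{ab}(J)$. Since $\sigma_l\in T_l$, some real combination $X^{(2l)}$ of the operators $(k^2)^{l-t}W^t\mathcal P_{ab}$, with $0\le t\le l$, has $\tr X^{(2l)}_J=-z^l\sigma_l(J)/l$. Define
\begin{equation}
Y\equiv M\exp\sum_{l\ge1}X^{(2l)} .
\end{equation}
The blocks $Y_J$ are real diagonal power series in $z$, and each homogeneous term of $Y$ is a local wave operator. By construction $Y_J(0)=D_J(0)$ and $\det Y_J=\det D_J$.

Finally, we match the two. The diagonal series $\tilde U_J\equiv(D_J^{-1}Y_J)^{1/2}$, with $\tilde U_J(0)=\mathsf 1$, satisfies the hypotheses of Lemma~\ref{Llift}. Take $L=2J_{\max}+1$ and set
\begin{equation}
H_J\equiv U_J^{\mathrm T}D_JU_J .
\end{equation}
These polynomial blocks obey~\eqref{admissible}. Through order $\kappa^{2J_{\max}}$ they agree with $\tilde U_JD_J\tilde U_J=Y_J$, so those terms are local and $H_J(0)=M_J$. The finitely many higher terms are local by Lemma~\ref{Lhigh}.

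Since $U_J^{-1}$ is polynomial, $H_J^{-1}=U_J^{-1}D_J^{-1}(U_J^{-1})^{\mathrm T}$ has the same poles as $D_J^{-1}$, with congruent residues. The operator is therefore healthy and has the prescribed spectrum.
\end{proof}

\section{The gravitational sector}\label{AppGravity}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Massless spectrum.} Because $M$ is non-degenerate, $\mathcal O(k)^{-1}$ is regular on the light cone. Eliminating $\psi$ from~\eqref{gravity} leaves a covariant, gauge-invariant operator acting on $h$. In the rest frame the components $h_{0\mu}$ drop out, and spins two and zero each occur once in $h_{ij}$. The operator is thus $zf_2(z)$ on spin two and $-2zf_0(z)$ on spin zero, with $f_2$ and $f_0$ rational. Each factor of $\mathcal R$ carries $\kappa^2$, so $f_2(0)=f_0(0)=\lambda$.

Let $T_{\mu\nu}$ be the effective source of $h$, which is conserved and regular on the cone, and let $T$ be its trace. Up to terms regular on the cone, the saturated propagator is
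\begin{equation}
\frac{T^*_{\mu\nu}T^{\mu\nu}-\frac13|T|^2}{zf_2}-\frac{|T|^2}{6zf_0}
=\frac{T^*_{\mu\nu}T^{\mu\nu}-\frac12|T|^2}{\lambda z}+O(1).
\end{equation}
This is the pole of general relativity. It describes two helicities, which are healthy exactly when $\lambda>0$.

\emph{Upper bounds.} Let $p$ be the number of vectors on which $M$ is negative in spin one. Let $q$ be the number of copies of $(\frac32,\frac32)$ on which it is negative in the odd spins. The rules of Section~\ref{Inverse} give
\begin{equation}
\nu(M_3)=q,\quad\nu(M_2)=g_t+g_s-q,\quad\nu(M_1)=g_t+p+q,\quad\nu(M_0)=g_v+g_s-p-q .
\end{equation}
Delete $h_{0\mu}$ and rescale $h_{ij}\to h_{ij}/\kappa$, which preserves the signature. The mixing between $h$ and $\psi$ is then $O(\kappa)$, and the term containing $\mathcal C$ is $O(\kappa^2)$. As $\kappa\to0$ the blocks tend to the non-singular matrices
\begin{equation}
M_3,\qquad\lambda\oplus M_2,\qquad M_1,\qquad(-2\lambda)\oplus M_0 .
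\end{equation}
For $\lambda>0$ it follows that $\nu_0^{\IR}=1+\nu(M_0)$, and that $\nu_J^{\IR}=\nu(M_J)$ for $J\geq1$. Theorem~\ref{T1} gives $n_J\le\nu_J^{\IR}$, which is~\eqref{bounds}.

\emph{Existence.} Choose $M$ with the given $p$ and $q$, and set $\mathcal B=0$. If $n_0\le\nu(M_0)$, set $\mathcal C=0$. Otherwise assign one scalar, of mass $m$, to a Riemannian $R^2$ term. This changes only the spin-zero block of $h$, which becomes $2\lambda z(z/m^2-1)$ and is healthy.

The remaining particles obey $n_J\le\nu(M_J)$, and there are no sum rules. Indeed, the vectors put every function supported on $\{0,1\}$ into $T_1$, and $(\frac32,\frac12)$ does the same for $\{1,2\}$. If $(\frac32,\frac32)$ is present, it adds a function which is non-zero at $J=3$.

Theorem~\ref{T2} now supplies $\mathcal O$, for arbitrary masses. Replacing partial derivatives by Levi-Civita derivatives in $\psi\,\mathcal O\,\psi$ gives a generally covariant action with the required quadratic part.
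\end{proof}

\section{Matrices of the quadratic theory}\label{AppPGT}

\paragraph*{Self-dual variables}
Combine the spin connection into
\begin{equation}
w_{i\mu}\equiv\omega_{0i\mu}+\tfrac i2\epsilon_{ikl}\,\omega_{kl\mu}.
\end{equation}
The Lorentz group acts on the index $i$ by complex rotations $O$. For fields which depend only on time, the linearized curvature is determined by $\dot w_{ij}$. Moreover, $w_{ij}$ is the corresponding combination of components of $\psi$, plus $\pm\frac12\dot h_{ij}$. The complex matrix $w_{ij}$ contains spins $0$, $1$ and $2$ once each. We identify real quadratic forms in a complex component with symmetric $2\times2$ matrices acting on its real and imaginary parts.

\paragraph*{Kinetic matrices}
Split the two-form indices of the curvature into self-dual and anti-self-dual parts. This gives complex matrices which transform as $\Psi\to O\Psi O^{\mathrm T}$ and $\Phi\to O\Phi O^\dagger$. They decompose as $(2,0)\oplus(1,0)\oplus(0,0)$ and $(1,1)$ respectively.

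The invariant complex bilinears are the squares of the three parts of $\Psi$, and $\Phi_{ij}\Phi_{ij}$. The invariant Hermitian forms are $\Phi_{ij}\Phi^*_{ji}$ and $|\Psi_{ii}|^2$. In the rest frame $\Psi=\Phi=\dot w$, so the general kinetic form on spin $J$ is
\begin{equation}
K_J(w)=\re\big(a_Jw^2\big)+(-1)^Jc\,|w|^2+\delta_{J0}\,c'|w|^2 ,
\end{equation}
with arbitrary $a_J\in\mathbb C$ and $c,c'\in\mathbb R$. The only relation among the $K_J$ is therefore $\tr K_1+\tr K_2=0$.

\paragraph*{Mass matrices}
The rest of the action is $\lambda\,h\,\mathcal E\,h+\psi M\psi$, up to a total derivative. At $\kappa\ne0$ we may use $\dot h_{ij}$ in place of $h_{ij}$. The full block is then
\begin{equation}
A_J+z\,E_J^{\mathrm T}K_JE_J .
\end{equation}
Here $A_2=\lambda\oplus M_2$, $A_1=M_1$ and $A_0=(-2\lambda)\oplus M_0$, while $E_J$ is the constant surjection onto the spin-$J$ part of $w_{ij}$. We define $C_J\equiv E_JA_J^{-1}E_J^{\mathrm T}$.

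To find $C_J$, evaluate $M^{-1}$ on a complex source $\xi_{i\mu}\in(\frac32,\frac12)\oplus(\frac12,\frac12)$, with vector part $u_\mu$. The general invariant form is
\begin{equation}
-\re\big(\alpha\,\xi_{i\mu}\xi_i{}^\mu\big)+\re\big(\beta\,u_\mu u^\mu\big)+\gamma\,u_\mu^*u^\mu,\qquad\alpha,\beta\in\mathbb C,\quad\gamma\in\mathbb R .
\end{equation}
A source for $w_{ij}$ has $\xi_{i0}=0$. Up to signs, its vector part is $u_0=\xi_{ii}$ and $u_j=i\epsilon_{jkl}\xi_{kl}$. In terms of the orthonormal spin components $\xi_J$ of $\xi_{ij}$,
\begin{equation}
u_\mu u^\mu=3\xi_0^2+2\xi_1^2,\qquad u^*_\mu u^\mu=3|\xi_0|^2-2|\xi_1|^2 .
\end{equation}
Including the contribution of $\pm\frac12\dot h_{ij}$, and writing $\varrho\equiv1/(4\lambda)>0$, we obtain
\begin{align}
C_2(\xi)&=\re\big(\alpha\xi^2\big)+\varrho(\re\xi)^2,\nonumber\\
C_1(\xi)&=\re\big((\alpha+2\beta)\xi^2\big)-2\gamma|\xi|^2,\\
C_0(\xi)&=\re\big((\alpha+3\beta)\xi^2\big)+3\gamma|\xi|^2-\tfrac12\varrho(\re\xi)^2 .\nonumber
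\end{align}
Taking the adjugate amounts to $\xi\to i\xi$. Hence $2C_0+3\adj C_1+C_2=0$ and $\tr C_2=\varrho$, which completes~\eqref{identities}.

Conversely, any $C_0$ and $C_2$ with $\tr C_2>0$ determine $\varrho$, $\alpha$, $\beta$ and $\gamma$. Spin two probes only the tensor part of $\psi$, and spin zero only its vector parts. The form $M^{-1}$ is therefore non-degenerate exactly when
\begin{equation}\label{nondeg}
C_2-\diag(\varrho,0)\quad\text{and}\quad C_0+\diag(\varrho/2,0)\quad\text{are invertible}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
\emph{Single sectors.} Drop the label $J$ and put $x\equiv-1/z$, which increases with $z$. Then
\begin{equation}
\big(A+zE^{\mathrm T}KE\big)^{-1}=A^{-1}+A^{-1}E^{\mathrm T}\,G\,EA^{-1},\qquad G\equiv K(x-CK)^{-1}.
\end{equation}
Since $EA^{-1}$ is surjective, the massive poles and the signs of their residues are those of $G$.

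If $K$ and $C$ are invertible, then $G=z(-K^{-1}-zC)^{-1}$, and~\eqref{pencil} gives case (c). Otherwise $CK$ has eigenvalues $0$ and $x_0\equiv\tr(KC)$. For $x_0=0$ there is no massive pole, which is case (a). For $x_0\ne0$ there is one simple pole, with $m^2=-1/x_0$ and residue $KCK/x_0$ in $x$. We need $x_0<0$. If $K$ has rank one, the residue equals $K$. If $C$ has rank one, the residue has the sign opposite to $C$. This gives case (b).

\emph{Excluded spectra.} Since $\tr C_2>0$, we have $n_2\le1$. Suppose that $n_2=1$. Then $K_2\ge0$ has rank one, and $C_2$ has a negative direction. By~\eqref{identities}, $\tr K_1<0$. Hence $n_1\le1$, and $n_1=1$ requires $C_1\le0$. If also $n_0=2$, then $C_0<0$ and so $C_2=-2C_0-3\adj C_1>0$, a contradiction.

Suppose instead that $n_0=n_1=2$. Then $C_2>0$ and $\tr K_2<0$. Cases (b) and (c) are impossible for spin two. Case (a) would need $K_2$ to have rank one with $\tr(K_2C_2)=0$, which contradicts $C_2>0$. These exclusions leave exactly~\eqref{thirteen}.

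\emph{Existence.} Each row of Table~\ref{Models} satisfies~\eqref{identities} and~\eqref{nondeg}. The first row with $K_1=K_2=0$ also gives $(n_1,n_2)=(0,0)$. The matrix $K_0$ is unconstrained. Taking it diagonal, with ones at any subset of the negative entries of $C_0$ and zeros elsewhere, gives any $n_0\le\nu(C_0)$. This covers all $13$ solutions. Diagonal matrices do not mix the two parities, so these models preserve parity.
\end{proof}

\begin{table}[h]
\caption{\label{Models}Diagonal entries of matrices which realize the spin contents in Eq.~\eqref{thirteen}, in arbitrary units.}
\begin{tabular}{c|ccc|cc|c}
\hline\hline
$(n_1,n_2)$&$C_0$&$C_1$&$C_2$&$K_1$&$K_2$&Largest $n_0$\\
\hline
$(0,1)$&$(-2,-2)$&$(2,0)$&$(4,-2)$&$(0,-1)$&$(0,1)$&2\\
$(1,0)$&$(-1,-1)$&$(0,-1)$&$(5,2)$&$(-1,1)$&$(0,0)$&2\\
$(2,0)$&$(3,-1)$&$(-1,-2)$&$(0,5)$&$(1,1)$&$(-2,0)$&1\\
$(1,1)$&$(-1,1)$&$(0,-1)$&$(5,-2)$&$(-2,1)$&$(0,1)$&1\\
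\hline\hline
\end{tabular}
\end{table}

\section{Analytic calibration}\label{AppCal}

\paragraph*{Two-scalar Einstein--Cartan gravity}
We use the notation and the reduced matrices of~\cite{BKT}, where the graviton requires $c_1<0$. In a Hermitian basis, positivity of the kinetic matrix gives $c_5>0$ and $4c_3c_5>c_4^2$. The mass matrix has lower diagonal entry $-c_1\Upsilon_1/\Upsilon_3$ and determinant $-c_1(\Upsilon_1\Upsilon_4+8\Upsilon_2^2)/\Upsilon_3$. Equation~\eqref{pencil} therefore gives
\begin{equation}
\Upsilon_1\Upsilon_3<0,\qquad\Upsilon_3\big(\Upsilon_1\Upsilon_4+8\Upsilon_2^2\big)>0 .
\end{equation}
These are the no-tachyon conditions of~\cite{BC,BKT}.

\paragraph*{Generic quadratic PGT}
The spin-one and spin-two no-ghost conditions of~\cite{BKT} require the four combinations $2r_3+r_5$, $-(r_1+r_4+r_5)$, $2r_1-2r_3+r_4$ and $-r_1$ to be positive. Their sum is zero, in agreement with the first identity in~\eqref{identities}.

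\begin{thebibliography}{99}
\bibitem{vN} P. van Nieuwenhuizen, Nucl. Phys. B \textbf{60}, 478 (1973).
\bibitem{SvN} E. Sezgin and P. van Nieuwenhuizen, Phys. Rev. D \textbf{21}, 3269 (1980).
\bibitem{LHL} Y.-C. Lin, M. P. Hobson and A. N. Lasenby, \emph{Ghost and tachyon free Poincar\'e gauge theories: a systematic approach}, arXiv:1812.02675.
\bibitem{KN} R. Kuhfuss and J. Nitsch, Gen. Rel. Grav. \textbf{18}, 1207 (1986).
\bibitem{Karananas} G. K. Karananas, \emph{The particle spectrum of parity-violating Poincar\'e gravitational theory}, arXiv:1411.5613.
\bibitem{BC} M. Blagojevi\'c and B. Cvetkovi\'c, \emph{General Poincar\'e gauge theory: Hamiltonian structure and particle spectrum}, arXiv:1804.05556.
\bibitem{BKT} W. Barker, G. K. Karananas and H. Tu, \emph{The particle spectra of parity-violating theories: A less radical approach and an upgrade of PSALTer}, arXiv:2506.02111.
\bibitem{Kummitus} C. Marzo, \emph{Kummitus: a light-weight toolbox for counting DOF in perturbative QFT}, arXiv:2603.22451.
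\bibitem{Polology} W. Barker, W. Handley, M. Hobson, A. Lasenby, C. Marzo, A. Santoni and L. Torcellini, \emph{Numerical polology: towards next-generation model-building for cosmology}, arXiv:2606.30785.
\bibitem{PS} R. Percacci and E. Sezgin, \emph{A new class of ghost and tachyon free metric affine gravities}, arXiv:1912.01023.
\bibitem{BMP} A. Baldazzi, O. Melichev and R. Percacci, \emph{Metric-affine gravity as an effective field theory}, arXiv:2112.10193.
\bibitem{Marzo} C. Marzo, \emph{Ghost and tachyon free propagation up to spin-3 in Lorentz invariant field theories}, arXiv:2108.11982.
\bibitem{PS3} R. Percacci and E. Sezgin, \emph{Massive spin 3 and metric-affine gravity}, arXiv:2508.14211.
\bibitem{GLR} I. Gohberg, P. Lancaster and L. Rodman, \emph{Spectral analysis of selfadjoint matrix polynomials}, Ann. Math. \textbf{112}, 33 (1980).
\bibitem{MNTX} V. Mehrmann, V. Noferini, F. Tisseur and H. Xu, \emph{On the sign characteristics of Hermitian matrix polynomials}, Linear Algebra Appl. \textbf{511}, 328 (2016).
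\bibitem{NN} Y. Nakatsukasa and V. Noferini, \emph{Inertia laws and localization of real eigenvalues for generalized indefinite eigenvalue problems}, Linear Algebra Appl. \textbf{578}, 272 (2019).
\bibitem{Starobinsky} A. A. Starobinsky, Phys. Lett. B \textbf{91}, 99 (1980).
\bibitem{HS} K. Hayashi and T. Shirafuji, Prog. Theor. Phys. \textbf{64}, 2222 (1980).
\bibitem{BMS} W. Barker, C. Marzo and A. Santoni, \emph{Can metric-affine gravity be saved?}, arXiv:2505.23894.
\bibitem{YN} H.-J. Yo and J. M. Nester, Int. J. Mod. Phys. D \textbf{11}, 747 (2002).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Ch.~II, \S6.
\bibitem{Milnor} J. Milnor, \emph{Introduction to Algebraic K-Theory} (Princeton University Press, 1971).
\end{thebibliography}

\end{document}
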